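\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\ENT}{\operatorname{ENT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the mixing time bound for the torus shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The torus shuffle mixes an $n\times n$ array of cards by rotating random rows and columns one unit at a time. Blumberg, Morris and Senda proved that its mixing time is $O(n^3\log^3 n)$, and Shang recently improved this to the order $n^3\log n$ conjectured by Diaconis.

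We give a short proof of the $O(n^3\log n)$ bound by comparing eigenvalues with those of random transpositions. The main point is that a single commutator, of many row rotations with many column rotations, performs order $n^2$ disjoint 3-cycles.

The proof uses no entropy. Separately, we give a short proof of the entropy theorem for 3-Monte shuffles on which the original bound was based.
\end{abstract}

\section{Introduction}

Diaconis \cite{diaconis} posed the following problem in 1988. Lay out $n^2$ cards in a square. At each step pick one of the $2n$ rows and columns at random and shift it cyclically by one place, forwards or backwards with equal probability. How long does this \emph{torus shuffle} take to mix? One card needs order $n^3$ steps, and Diaconis conjectured that $O(n^3\log n)$ steps suffice for all of them together.

The commutator of a row rotation and a column rotation is a 3-cycle, so one can compare the shuffle with random transpositions by the path method of Diaconis and Saloff-Coste \cite{dsc}. Blumberg, Morris and Senda \cite{bms} observed that this gives only $O(n^4\log n)$. They proved the bound $O(n^3\log^3n)$ by extending the entropy method of Morris \cite{morris} to what they call 3-Monte shuffles, and then proving a local limit estimate for three interacting cards. Shang \cite{shang} proved the conjecture through a logarithmic Sobolev inequality. That proof has two parts: an entropy factorization over rows and columns, derived from an $L^p$ correlation inequality by representation theory, and a multiscale comparison within each line. It also comes with a matching lower bound.

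Here we give a short proof that the mixing time is $O(n^3\log n)$ (Theorem~\ref{thm:mix}), which contains the bound of \cite{bms}. We do not reprove Shang's logarithmic Sobolev inequality or lower bound. The only results taken without proof are textbook facts about representations of the symmetric group.

The idea is to recover the factor $n$ lost in the path comparison by making the 3-cycles in parallel. We rotate a random set of rows and a random set of columns, and take the commutator. This produces order $n^2$ disjoint 3-cycles, and shows that a vector with small Dirichlet form is nearly fixed by the whole group that they generate. After projecting onto the fixed spaces of nine such groups, we obtain a vector for which the ordinary path comparison loses nothing.

Several ingredients come from earlier work. The basic 3-cycle is used in \cite{amano,bms}. Rotations are shared among many disjoint swaps by Caporrella and Leucci \cite{cl}, and among many disjoint 3-cycles in \cite{shang}. Kassabov \cite{kassabov} combined near-invariance under large abelian subgroups with character estimates in his construction of expanders. Our use of random $0$--$1$ vectors is Freivalds' test for a nonzero matrix \cite{freivalds}. The projections are controlled by the detectability lemma of Aharonov, Arad, Landau and Vazirani \cite{aalv}, and the final sum over representations follows Diaconis and Shahshahani \cite{ds}.

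Section~\ref{sec:back} fixes notation. Section~\ref{sec:cycles} introduces the 3-cycles and carries out the path comparison. Section~\ref{sec:main} contains the main lemma. We turn it into an eigenvalue bound in Section~\ref{sec:comp} and deduce the mixing time in Section~\ref{sec:mix}. Section~\ref{sec:monte}, which is independent of the rest, gives a short proof of the 3-Monte theorem of \cite{bms}.

\section{Background}\label{sec:back}

Let $n\ge2$ and $N=n^2$. We regard $S_N$ as the group of permutations of the set of \emph{sites} $\Z_n^2$, and compose from right to left. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$.

The rotation $r_i$ of row $i$ sends each $(i,j)$ to $(i,j+1)$, and the rotation $c_j$ of column $j$ sends each $(i,j)$ to $(i+1,j)$. As in \cite{bms,shang}, the shuffle holds with probability $\frac12$. Its step distribution, as an element of the group algebra, is
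\[
P=\frac12+\frac1{8n}\sum_{i\in\Z_n}\bigl(r_i+r_i^{-1}+c_i+c_i^{-1}\bigr).
\]
Let $p_t$ be the law of a product of $t$ independent steps. It is supported on the group $G$, where $G=S_N$ for even $n$ and $G=A_N$ for odd $n$. With $\cU$ denoting a uniform distribution, put
\[
T_{\rm mix}=\min\bigl\{t:\|p_t-\cU(G)\|_{\rm TV}\le\tfrac14\bigr\}.
\]
The chain started at any $x\in S_N$ is at the same distance from $\cU(Gx)$ as $p_t$ is from $\cU(G)$. For odd $n$, the convention in \cite{bms} is to start from a state that is odd with probability $\frac12$ and to measure the distance to $\cU(S_N)$. Averaging over $x$ shows that $T_{\rm mix}$ bounds that mixing time too.

\subsection{Representations}

The following facts can be found in \cite[Chapters 2, 3 and 7]{diaconis}. The irreducible complex unitary representations $\cH_\lambda$ of $S_N$ are indexed by the partitions $\lambda$ of $N$. The dimension $d_\lambda$ is the number of standard Young tableaux of shape $\lambda$. The regular representation contains $d_\lambda$ copies of $\cH_\lambda$, so $\sum_\lambda d_\lambda^2=N!$. The average of all transpositions acts on $\cH_\lambda$ as the scalar
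\begin{equation}\label{eq:frob}
\theta_\lambda=\binom N2^{-1}\sum_i\sum_{j=1}^{\lambda_i}(j-i).
\end{equation}
Let $\lambda'$ be the transpose of $\lambda$, and set $k(\lambda)=N-\max(\lambda_1,\lambda_1')$. This vanishes only for the trivial and sign representations.

\begin{lemma}\label{lem:rep}
We have $1-\theta_\lambda^2\ge k(\lambda)/N$, and $\sum_{\lambda:\,k(\lambda)=k}d_\lambda^2\le2N^{2k}$ for every $k$.
\end{lemma}

\begin{proof}
The inner sum in \eqref{eq:frob} is at most $\lambda_i(\lambda_1-1)/2$, so $\theta_\lambda\le(\lambda_1-1)/(N-1)\le\lambda_1/N$. Since $\theta_{\lambda'}=-\theta_\lambda$, we get $\theta_\lambda^2\le|\theta_\lambda|\le1-k(\lambda)/N$.

A standard tableau with $\lambda_1=N-k$ is determined by the set of $k$ entries below its first row and the tableau that they form. Hence $\sum_{\lambda_1=N-k}d_\lambda^2\le\binom Nk^2k!\le N^{2k}$. The same holds with $\lambda_1'$ in place of $\lambda_1$.
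\end{proof}

For $f\in\cH_\lambda$ and $g\in S_N$, write $\ell_f(g)=\|f-gf\|$. By unitarity,
\begin{equation}\label{eq:length}
\ell_f(gh)\le\ell_f(g)+\ell_f(h),\qquad \ell_f(g^{-1})=\ell_f(g).
\end{equation}
Define the \emph{energy} of $f$ by
\begin{equation}\label{eq:energy}
\cE(f)=\sum_{i\in\Z_n}\bigl(\ell_f(r_i)^2+\ell_f(c_i)^2\bigr)=8n\,\langle f,(1-P)f\rangle .
\end{equation}
Our goal is to show that $1-\theta_\lambda^2\lesssim\cE(f)$ for every unit vector $f\in\cH_\lambda$.

\section{Commutators and 3-cycles}\label{sec:cycles}

An \emph{orientation} is a choice of $\tilde r_i\in\{r_i,r_i^{-1}\}$ for each row and $\tilde c_j\in\{c_j,c_j^{-1}\}$ for each column. Given an orientation, attach to each site $v=(i,j)$ the 3-cycle
\[
g_v=(v\ \ \tilde r_iv\ \ \tilde c_jv).
\]
Each site is moved by exactly three of the $g_v$, and any two adjacent sites are moved by a common $g_v$. Both lemmas in this section hold for every orientation.

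Call a subset of $\Z_n$ \emph{separated} if it contains no two consecutive residues.

\begin{lemma}\label{lem:comm}
Let $A,B\subset\Z_n$ be separated, and let $r=\prod_{i\in A}\tilde r_i$ and $c=\prod_{j\in B}\tilde c_j$. Then the cycles $g_v$ with $v\in A\times B$ are disjoint, and
\[
rcr^{-1}c^{-1}=\prod_{v\in A\times B}g_v .
\]
\end{lemma}

\begin{proof}
For $v\in A\times B$ we have $g_v=(v\ \,rv\ \,cv)$, with $rv\in A\times B^c$ and $cv\in A^c\times B$. Since $r$ and $c$ are injective, the cycles are disjoint. The involution $\rho=\prod_{v\in A\times B}(v\ \,rv)$ agrees with $r$ on the set $\Z_n\times B$ of sites moved by $c$, so $rcr^{-1}=\rho c\rho$. As $c$ fixes each $rv$,
\[
rcr^{-1}c^{-1}=\rho\cdot c\rho c^{-1}=\prod_{v\in A\times B}(v\ \,rv)(cv\ \,rv)=\prod_{v\in A\times B}g_v.\qedhere
\]
\end{proof}

The next lemma is a path comparison in the manner of \cite{dsc}.

\begin{lemma}\label{lem:paths}
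For every $\varphi\in\cH_\lambda$ we have $(1-\theta_\lambda^2)\|\varphi\|^2\lesssim\sum_v\ell_\varphi(g_v)^2$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_\varphi$. Let $w(z)$ be the sum of $\ell(g_v)$ over the three cycles that move $z$. Let $W(u)$ be the sum of $w(z)$ over the $2n-1$ sites $z$ in the row or column of $u$. Two applications of Cauchy--Schwarz give
\begin{equation}\label{eq:W}
\frac1N\sum_uW(u)^2\le\frac{(2n)^2}{N}\sum_zw(z)^2\le36\sum_v\ell(g_v)^2 .
\end{equation}

We first check that if $a$ and $b$ are adjacent to $z$, then
\begin{equation}\label{eq:local}
\ell\bigl((z\ a)(z\ b)\bigr)\le2w(z).
\end{equation}
We may assume $a\ne b$, so that the product is the inverse of $(z\ a\ b)$. If some $g_v$ has support $\{z,a,b\}$, we are done. Otherwise two of the $g_v$, inverted if necessary, have the form $g=(z\ a\ p)$ and $h=(z\ b\ q)$ with $p,q\notin\{z,a,b\}$. Then $(z\ a\ b)$ equals $ghg^{-1}$ if $p=q$ and $ghg^{-1}h^{-1}$ if $p\ne q$, so \eqref{eq:local} follows from \eqref{eq:length}.

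Join distinct sites $u$ and $x$ by a simple path that follows the row of $u$ and then the column of $x$. If $e_1,\dots,e_m$ are the transpositions of its successive edges, then
\[
(u\ x)=e_1\cdots e_{m-1}e_me_{m-1}\cdots e_1 .
\]
Concatenating two such words expresses $(u\ x)(u\ y)$ as a word of even length. Consecutive letters of this word meet at a site: once at $u$, and twice at each interior site of each path. Cutting the word into pairs and applying \eqref{eq:local} gives
\[
\ell\bigl((u\ x)(u\ y)\bigr)\lesssim W(u)+W(x)+W(y).
\]
Any two transpositions can be written as $\sigma=(u\ x)$ and $\tau=(u'\ x')$ with $u\ne u'$. Then $\sigma\tau=(u\ x)(u\ u')\cdot(u'\ u)(u'\ x')$, and therefore
\[
\ell(\sigma\tau)^2\lesssim W(u)^2+W(x)^2+W(u')^2+W(x')^2 .
\]
Average over independent uniform transpositions $\sigma$ and $\tau$. The left side has mean $2(1-\theta_\lambda^2)\|\varphi\|^2$, because $\E[\sigma\tau]$ acts as $\theta_\lambda^2$. The right side has mean $\frac4N\sum_uW(u)^2$, so \eqref{eq:W} finishes the proof.
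\end{proof}

\section{Main projection lemma}\label{sec:main}

Fix a partition of $\Z_n$ into three separated sets, possibly empty; this is a proper 3-coloring of a cycle. The nine products $I\times J$ of these sets partition the sites, and we call them \emph{layers}.

Given an orientation, let $\Pi_v=\frac13(1+g_v+g_v^2)$ be the orthogonal projection onto the vectors fixed by $g_v$. By Lemma~\ref{lem:comm}, the cycles in one layer commute. Hence $Q_{I\times J}=\prod_{v\in I\times J}\Pi_v$ is the orthogonal projection onto the vectors fixed by all of them.

\begin{lemma}\label{lem:main}
For every $f\in\cH_\lambda$ there is an orientation such that every layer $I\times J$ satisfies
\[
\|f-Q_{I\times J}f\|^2\le6\,\cE(f).
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_f$. Let $x_i,y_j$, for $i,j\in\Z_n$, be independent and uniform on $\{0,1\}$. For parts $I$ and $J$ of the partition, put
\[
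r_I=\prod_{i\in I}\tilde r_i^{\,x_i},\qquad c_J=\prod_{j\in J}\tilde c_j^{\,y_j}.
\]

\emph{Choosing the orientation.} Suppose first that the rows in $I$ are oriented by further independent fair coins. Then $\E\,\tilde r_i^{\,x_i}=1-a_i$, where $a_i=\frac14(2-r_i-r_i^{-1})$. The $a_i$ are commuting self-adjoint operators with spectrum in $[0,1]$. Diagonalizing them simultaneously shows that $1-\prod(1-a_i)\le\sum a_i$, so
\[
\E\,\ell(r_I)^2=2\Bigl\langle f,\Bigl(1-\prod_{i\in I}(1-a_i)\Bigr)f\Bigr\rangle\le2\sum_{i\in I}\langle f,a_if\rangle=\frac12\sum_{i\in I}\ell(r_i)^2 .
\]
Some fixed orientation of the rows in $I$ therefore satisfies the same bound, with the mean taken over $x$ alone. Choose one for each of the three parts, and treat the columns in the same way. For every layer, the commutator $h=r_Ic_Jr_I^{-1}c_J^{-1}$ then satisfies, by \eqref{eq:length},
\begin{equation}\label{eq:upper}
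\E\,\ell(h)^2\le8\,\E\bigl[\ell(r_I)^2+\ell(c_J)^2\bigr]\le4\,\cE(f).
\end{equation}

\emph{Diagonalizing the commutator.} Lemma~\ref{lem:comm} gives $h=\prod_{(i,j)\in I\times J}g_{(i,j)}^{\,x_iy_j}$. Let $\omega=e^{2\pi\sqrt{-1}/3}$. The cycles in the layer commute and have order three, so there is an orthogonal decomposition $f=\sum_mf_m$, indexed by matrices $m\in\Z_3^{I\times J}$, with $g_{(i,j)}f_m=\omega^{m_{ij}}f_m$. Here $f_0=Q_{I\times J}f$, and
\[
hf_m=\omega^{q_m}f_m,\qquad\text{where}\quad q_m=\sum_{i,j}m_{ij}x_iy_j\in\Z_3 .
\]
Suppose that $m_{ij}\ne0$, and fix all the bits except $x_i$ and $y_j$. The sum of $(-1)^{x_i+y_j}q_m$ over the four values of $(x_i,y_j)$ is $m_{ij}$, so at least one of them gives $q_m\neq0$. Thus $\PP(q_m\ne0)\ge\frac14$ whenever $m\ne0$. Since $|1-\omega|^2=|1-\omega^2|^2=3$,
\[
\E\,\ell(h)^2=3\sum_m\PP(q_m\ne0)\,\|f_m\|^2\ge\frac34\,\|f-Q_{I\times J}f\|^2 .
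\]
Together with \eqref{eq:upper}, this proves the lemma.
\end{proof}

\section{The comparison theorem}\label{sec:comp}

Lemma~\ref{lem:main} bounds nine quantities, whereas Lemma~\ref{lem:paths} requires a bound on a sum of $n^2$ terms. The detectability lemma connects the two. This form of it and its proof are due to Anshu, Arad and Vidick \cite{aav}.

\begin{lemma}\label{lem:dl}
Let $\Pi_1,\dots,\Pi_m$ be orthogonal projections, each commuting with all but at most $d$ of the others. If $\varphi=\Pi_m\cdots\Pi_1f$, then
\[
\sum_i\|(1-\Pi_i)\varphi\|^2\le d^2\bigl(\|f\|^2-\|\varphi\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $f_0=f$, $f_k=\Pi_kf_{k-1}$ and $\delta_k=\|f_k-f_{k-1}\|$. By Pythagoras, $\sum_k\delta_k^2=\|f\|^2-\|\varphi\|^2$. Fix $i$, and follow $\|(1-\Pi_i)f_k\|$ as $k$ runs from $i$ to $m$. It starts at zero, and step $k$ increases it by at most $\delta_k$. If $\Pi_k$ commutes with $\Pi_i$ it does not increase, because then $(1-\Pi_i)f_k=\Pi_k(1-\Pi_i)f_{k-1}$. By Cauchy--Schwarz,
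\[
\|(1-\Pi_i)\varphi\|^2\le d\sum_{k:\ \Pi_k\Pi_i\ne\Pi_i\Pi_k}\delta_k^2 .
\]
In the sum over $i$, each $k$ occurs at most $d$ times.
\end{proof}

\begin{theorem}\label{thm:comp}
There is a universal constant $K$ such that $1-\theta_\lambda^2\le K\cE(f)$ for every $\lambda$ and every unit vector $f\in\cH_\lambda$.
\end{theorem}

\begin{proof}
Take the orientation given by Lemma~\ref{lem:main}, let $Q_1,\dots,Q_9$ be the projections of the layers, and put $\varepsilon=\sqrt{6\cE(f)}$. Define $f_0=f$, $f_a=Q_af_{a-1}$ and $\varphi=f_9$.

We first show that little norm is lost; this is a crude case of Gao's inequality \cite{gao}. Since $f-f_a=(f-Q_af)+Q_a(f-f_{a-1})$, induction gives $\|f-f_a\|\le a\varepsilon$. Hence $\|(1-Q_a)f_{a-1}\|\le\varepsilon+\|f-f_{a-1}\|\le a\varepsilon$, and by Pythagoras
\begin{equation}\label{eq:loss}
1-\|\varphi\|^2=\sum_{a=1}^9\|(1-Q_a)f_{a-1}\|^2\lesssim\cE(f).
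\end{equation}

The vector $\varphi$ is obtained from $f$ by applying each $\Pi_v$ once. Each $g_v$ is disjoint from all but at most six of the others, so Lemma~\ref{lem:dl} applies with $d=6$. Also $\ell_\varphi(g_v)\le2\|(1-\Pi_v)\varphi\|$, because $g_v$ fixes $\Pi_v\varphi$. Lemmas~\ref{lem:paths} and~\ref{lem:dl} now give
\[
(1-\theta_\lambda^2)\|\varphi\|^2\lesssim\sum_v\|(1-\Pi_v)\varphi\|^2\lesssim1-\|\varphi\|^2 .
\]
Since $1-\theta_\lambda^2\le(1-\theta_\lambda^2)\|\varphi\|^2+(1-\|\varphi\|^2)$, the theorem follows from \eqref{eq:loss}.
\end{proof}

\section{From Theorem~\ref{thm:comp} to the mixing time}\label{sec:mix}

\begin{theorem}\label{thm:mix}
There is a universal constant $C$ such that the torus shuffle satisfies $T_{\rm mix}\le Cn^3\log n$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Let $P_\lambda$ be the action of $P$ on $\cH_\lambda$. It is self-adjoint, and its eigenvalues are nonnegative because the shuffle holds with probability $\frac12$. By \eqref{eq:energy}, Theorem~\ref{thm:comp} and Lemma~\ref{lem:rep}, they are all at most
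\[
1-\frac{1-\theta_\lambda^2}{8Kn}\le\exp\Bigl(-\frac{k(\lambda)}{8Kn^3}\Bigr).
\]
Let $t\ge1$. Using Cauchy--Schwarz, the symmetry $p_t(g)=p_t(g^{-1})$, and the trace of $P^{2t}$ in the regular representation, we get
\[
4\|p_t-\cU(G)\|_{\rm TV}^2\le|G|\sum_gp_t(g)^2-1=|G|\,p_{2t}({\rm id})-1=\frac{|G|}{N!}\sum_\lambda d_\lambda\tr P_\lambda^{2t}-1 .
\]
In the trivial representation $P$ acts as $1$. In the sign representation it acts as $1$ for odd $n$ and as $0$ for even $n$. In both cases these two terms add up to $N!/|G|$, and so they cancel the $-1$. Lemma~\ref{lem:rep} bounds the remaining terms:
\[
4\|p_t-\cU(G)\|_{\rm TV}^2\le2\sum_{k\ge1}\Bigl(N^2e^{-t/(4Kn^3)}\Bigr)^k .
\]
If $t\ge32Kn^3\log n$, the ratio of this geometric series is at most $N^{-2}\le\frac1{16}$. The right side is then at most $\frac2{15}<\frac14$, so $\|p_t-\cU(G)\|_{\rm TV}\le\frac14$.
\end{proof}

\section{The 3-Monte theorem}\label{sec:monte}

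The general entropy theorem of \cite[Section 5]{bms} was not needed above, but it applies to other shuffles, so we include a short proof. The strategy is that of \cite{morris,bms}. A coupling of two decks replaces the measurability analysis in \cite{bms}, and the entropy computation is shortened by using mutual information.

Consider a deck of $M\ge3$ cards, with permutations mapping cards to positions. Step $m$ of a \emph{3-Monte shuffle} is
\[
\pi_m=\Bigl(\prod_{\beta\in\cB_m}\beta^{\,\xi(m,\beta)}\Bigr)\Phi_m ,
\]
where $\Phi_m$ is a random permutation and $\cB_m$ is a random set of disjoint 3-cycles, called \emph{collisions}. The $\xi(m,\beta)$ are independent fair bits, independent of the sequence $(\Phi_m,\cB_m)_{m\ge1}$. Write $\pi_{(m)}=\pi_m\cdots\pi_1$. The \emph{card cycle} of $\beta\in\cB_m$ is $\pi_{(m)}^{-1}\beta\pi_{(m)}$; it lists the three cards that collide.

Fix $t$, and let $T\in\{1,\dots,t\}$ be a random time independent of the shuffle. A collision at time $m\in[T,t]$ is \emph{special} if none of its cards took part in a collision during $[T,m-1]$. Let $\cA$ be the set of card cycles of special collisions. These cycles are disjoint.

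We write $H$ for entropy and $\mathrm I$ for mutual information, and use their basic properties \cite[Chapter 2]{ct}. For a random permutation $\mu$ and $3\le k\le M$, put
\begin{gather*}
\ENT(\mu)=\log M!-H(\mu),\qquad Z_k=\bigl(\sgn\mu,\ \mu^{-1}(k+1),\dots,\mu^{-1}(M)\bigr),\\
E_k=\log k-H\bigl(\mu^{-1}(k)\mid Z_k\bigr).
\end{gather*}

\begin{theorem}[\cite{bms}]
Let $D_3,\dots,D_M\in[0,1]$, and suppose that for all $3\le k\le M$ and $j<k$,
\[
\PP\bigl((k\ i\ j)\in\cA\text{ for some }i<k\bigr)\ge D_k/k .
\]
If $\mu$ is independent of the shuffle, then for a universal constant $\kappa>0$,
\[
\ENT(\pi_{(t)}\mu)\le\ENT(\mu)-\frac{\kappa}{\log M}\sum_{k=3}^MD_kE_k .
\]
\end{theorem}

\begin{proof}
The joint law of $T$ and $\mu$ does not enter the statement, so we take $\mu$ independent of everything else.

\emph{Two decks.} The collisions at time $m$ commute with each other. So their card cycles, and which of them are special, are determined before the bits at time $m$ are revealed. No card cycle is special twice. Without changing the law of the process, we may therefore decide a special collision with card cycle $\alpha$ by a bit $\eta_\alpha$ from a new independent family of fair bits.

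Run a second deck $\gamma_m$ by the same rule, with the same $T,\Phi,\cB,\xi$, but with every $\eta_\alpha$ set to $0$. For this deck, let $\cA_m$ be the set of special card cycles up to time $m$, and let $U_m$ be the set of cards that collide during $[T,m]$. We claim that the first deck has the same sets $\cA_m$ and $U_m$, and that
\[
\pi_{(m)}=\gamma_m\,\nu(\cA_m),\qquad\text{where}\quad\nu(A)=\prod_{\alpha\in A}\alpha^{\eta_\alpha}.
\]
This holds for $m=0$; assume it for $m-1$. Since $\nu(\cA_{m-1})$ moves only cards in $U_{m-1}$, every other card has the same position in both decks, also after $\Phi_m$ is applied. Thus the same new cards collide at time $m$ in both decks, and the same collisions are special, with the same card cycles. The two steps differ only by the factors $\beta^{\eta_\alpha}$ of the special collisions. Since $\beta\gamma_m=\gamma_m\alpha$ for each of these, the claim holds for $m$.

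The pair $(\gamma_t,\cA)$ is determined by the second deck, so it is independent of $(\eta,\mu)$. Conditioning on it gives
\begin{equation}\label{eq:cond}
H(\pi_{(t)}\mu)\ge\sum_A\PP(\cA=A)\,H(\nu(A)\mu).
\end{equation}

\emph{The gain from one collision.} For $j\le k$, let $q_{kj}$ be the conditional law of $\mu^{-1}(j)$ given $Z_k$. Let $d(p,q)=H(\frac{p+q}2)-\frac12H(p)-\frac12H(q)$. This is the average of the relative entropies of $p$ and $q$ with respect to $\frac{p+q}2$, so it is nonnegative and convex.

Fix $A$, and apply the factors of $\nu(A)$ to $\mu$ in increasing order of their largest elements. Consider $\alpha=(k\ i\ j)\in A$ with $i,j<k$. Let $\sigma$ be the deck just before its turn, and let $\sigma'=\alpha^{\eta_\alpha}\sigma$. The earlier cycles are disjoint from $\alpha$, and all cycles used so far are even and fix the positions greater than $k$. Hence $Z_k$ can be read from $\sigma'$. Moreover, the card $X$ in position $k$ of $\sigma'$ is $\mu^{-1}(k)$ if $\eta_\alpha=0$ and $\mu^{-1}(j)$ if $\eta_\alpha=1$. As $\eta_\alpha$ is independent of $(\sigma,\mu)$, the data processing inequality gives
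\[
H(\sigma')-H(\sigma)=\mathrm I(\eta_\alpha;\sigma')\ge\mathrm I(\eta_\alpha;X\mid Z_k)=\E\,d(q_{kk},q_{kj}).
\]
Sum over $\alpha\in A$ and average over $A$. By \eqref{eq:cond}, the hypothesis, the identity $d(q_{kk},q_{kk})=0$ and convexity,
\begin{equation}\label{eq:gain}
H(\pi_{(t)}\mu)-H(\mu)\ge\sum_{k=3}^M\frac{D_k}k\sum_{j=1}^k\E\,d(q_{kk},q_{kj})\ge\sum_{k=3}^MD_k\,\E\,d(q_{kk},u_k).
\end{equation}
Here $u_k=\frac1k\sum_{j\le k}q_{kj}$, which is the uniform law on the $k$ cards not listed in $Z_k$.

\emph{Comparing $d$ with entropy.} The last estimate is from \cite{morris}. Let $q$ be a law on $k$ points and $u$ the uniform law. Then $\log k-H(q)$ and $d(q,u)$ are the averages, over the $k$ values $x=kq(\cdot)\in[0,k]$, of
\[
\phi(x)=x\log x-x+1\qquad\text{and}\qquad\psi(x)=\tfrac12\phi(x)-\phi\bigl(\tfrac{1+x}2\bigr)
\]
respectively. Both functions vanish at $1$ together with their first derivatives, while $\phi''(x)=1/x$ and $\psi''(x)=1/(2x(1+x))$. So $\psi$ is positive away from $1$, and $\phi/\psi$ extends continuously to $[0,\infty)$. As $x\to\infty$ we have $\phi(x)\sim x\log x$ and $\psi(x)\sim\frac12x\log2$. Therefore $\phi(x)\lesssim\psi(x)\log(2+x)$ for all $x\ge0$. Taking $q=q_{kk}$ gives $E_k\lesssim(\log M)\,\E\,d(q_{kk},u_k)$, and the theorem follows from \eqref{eq:gain}.
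\end{proof}

\begin{thebibliography}{99}

\bibitem{aalv} D. Aharonov, I. Arad, Z. Landau and U. Vazirani. The detectability lemma and quantum gap amplification. \emph{Proc. 41st ACM Symposium on Theory of Computing} (2009), 417--426.

\bibitem{amano} K. Amano et al. How to solve the torus puzzle. \emph{Algorithms} \textbf{5} (2012), 18--29.

\bibitem{aav} A. Anshu, I. Arad and T. Vidick. Simple proof of the detectability lemma and spectral gap amplification. \emph{Phys. Rev. B} \textbf{93} (2016), 205142. arXiv:1602.01210.

\bibitem{bms} O. Blumberg, B. Morris and A. Senda. Mixing time of the torus shuffle. arXiv:2411.06006 (2024).

\bibitem{cl} M. Caporrella and S. Leucci. An almost-optimal upper bound on the push number of the torus puzzle. arXiv:2601.08989 (2026).

\bibitem{ct} T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.

\bibitem{diaconis} P. Diaconis. \emph{Group Representations in Probability and Statistics}. Institute of Mathematical Statistics, 1988.

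\bibitem{dsc} P. Diaconis and L. Saloff-Coste. Comparison techniques for random walk on finite groups. \emph{Ann. Probab.} \textbf{21} (1993), 2131--2156.

\bibitem{ds} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} (1981), 159--179.

\bibitem{freivalds} R. Freivalds. Probabilistic machines can use less running time. \emph{Proc. IFIP Congress} (1977), 839--842.

\bibitem{gao} J. Gao. Quantum union bounds for sequential projective measurements. \emph{Phys. Rev. A} \textbf{92} (2015), 052331.

\bibitem{kassabov} M. Kassabov. Symmetric groups and expander graphs. \emph{Invent. Math.} \textbf{170} (2007), 327--354.

\bibitem{morris} B. Morris. Improved mixing time bounds for the Thorp shuffle and $L$-reversal chain. \emph{Ann. Probab.} \textbf{37} (2009), 453--477.

\bibitem{shang} C. Shang. Mixing time and logarithmic Sobolev inequalities for the torus shuffle. arXiv:2611.29602 (2026).

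\end{thebibliography}

\end{document}
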